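\documentclass[11pt]{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath,amstext,amsbsy,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title[On rectangular Jack functions]{On rectangular Jack functions and
translation invariance of the Vandermonde product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cai and Jing that products of Jack
vertex operators realize Jack functions of rectangular and marked
rectangular shapes. The substitution $z_i\mapsto 1-z_i$ in an even power of
the Vandermonde product reduces the theorem to a count of degrees. The same
count covers all almost rectangular shapes and determines the constant.
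\end{abstract}

\maketitle

\section{Introduction}

Schur and Hall-Littlewood functions of any shape can be produced by applying
modes of one vertex operator to a vacuum vector \cite{J}. For Jack functions
a formula of this kind is available for special shapes. Mimachi and Yamada
\cite{MY} found it for rectangles in their work on Virasoro singular vectors.
Cai and Jing \cite{CJ1} proved that for a positive integer $\al$ and
$\la=((k+1)^s,k^t)$, with $k\geq0$, $s>0$ and $t\in\{0,1\}$,
\begin{equation}\label{E:intro}
T\big(X_{-\la}e^{-(s+t)h/2}\big)=c(\al)Q_\la(\al^{-1}),\qquad
c(1)=(-1)^{s(s-1+2t)/2}s!.
\end{equation}
Here the $X_n$ are the modes of the Jack vertex operator, and $T$ maps the
Fock space to symmetric functions.

Three methods are known for results of this type. The first shows that the
vector is an eigenfunction of a differential operator \cite{MY,AMOS}. The
second expands a Cauchy kernel in Jack functions and applies their
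orthogonality on the torus. It was used by Matsumoto \cite{Ma} and by Ridout
and Wood \cite{RW} for rectangles, and by Belbachir, Boussicault and Luque
\cite{BBL} for all $t$. This is the shortest of the known arguments, but the
work is done by the torus orthogonality theorem. The usual proof of that
theorem diagonalizes an operator that is self-adjoint for two different
scalar products \cite[VI.9--10]{M}. The third method splits the contraction
function of the vertex operators into partial fractions. In \cite{CJ1} the
splitting is obtained and analyzed by three inductions. Cai \cite{C} later
found and verified an explicit splitting of the $q$-analogue, and used it to
treat Macdonald functions for all $t$. This method is tied to Kadell's
constant term orthogonality relation \cite{K}; see \cite{KLW,C,HJZ} for its
$q$-analogue and extensions.

Our proof needs no differential operator, second scalar product, partial
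fraction expansion or constant term identity. It uses Jack functions only
through their definition, and it rests on two properties of
$\prod_{i<j}(z_i-z_j)^{2\al}$. This polynomial is unchanged when every $z_i$
is replaced by $1-z_i$, and each of its monomials has at most one exponent
smaller than $\al$. These facts display the leading monomial of the vertex
operator product, and \eqref{E:intro} follows by Gram-Schmidt
orthogonalization.

The contribution of this paper is the proof. The extension to all $t$ and the
value of the constant are known \cite{BBL,C}. Lemmas \ref{L:contraction} and
\ref{L:leading} below correspond to the case $q=1$ of results in
\cite[Section 4]{C}, and an induction like the one that leads from the first
to the second appears in \cite{CJ2,C}. The idea of bounding the exponents in
an even power of the Vandermonde product, together with the symmetry
$z\mapsto1-z$, goes back to Selberg's evaluation of his integral
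\cite{Se,FW}. What we add is the degree count of Section 4, which replaces
the splitting formula and which we have not seen elsewhere.

One point in the original statement needs correction. In \cite{CJ1} the
constant $c(\al)$ is called a rational function of $\al$. This fails already
for $\la=(1,1)$, where $c(\al)=(-1)^\al\binom{2\al}{\al}$, and the word
``rational'' was withdrawn in \cite{CJ2}. We compute $c(\al)$ exactly. Up to
sign it is a multinomial coefficient times a rational function of $\al$.

Section 2 fixes the notation for Jack functions. In Section 3 we compute the
vertex operator product, state one lemma on its contraction function, and
deduce the main theorem. Section 4 proves the lemma.

\section{Jack functions}

Throughout, $\al$ is a positive integer. Let $\Lambda$ be the algebra of
symmetric functions in $x=(x_1,x_2,\dots)$ with real coefficients. As in
\cite{M}, we write $m_\la$, $p_\la$ and $e_n$ for the monomial, power sum and
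elementary functions, and $|\la|$ and $l(\la)$ for the weight and the number
of nonzero parts of $\la$. If $\rho$ has $n_r$ parts equal to $r$, then
$z_\rho=\prod_{r\geq1}r^{n_r}n_r!$. The scalar product
\begin{equation}\label{E:scalar}
\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\,\al^{-l(\rho)}z_\rho
\end{equation}
is positive definite.

Write $\nu\prec\la$ if $|\nu|=|\la|$ and $\nu$ is lexicographically smaller
than $\la$. Let $U_\la$ be the span of the $m_\nu$ with $\nu\prec\la$. By
definition \cite[VI (10.13), (10.14)]{M}, the Jack functions
$P_\la=P_\la(\al^{-1})$ are pairwise orthogonal, and they are unitriangular
in the monomial basis for the dominance order. The lexicographic order
refines the dominance order, so the $P_\nu$ with $\nu\prec\la$ span $U_\la$.
Thus
\begin{equation}\label{E:GS}
P_\la\in m_\la+U_\la,\qquad P_\la\perp U_\la .
\end{equation}
The dual function is $Q_\la(\al^{-1})=P_\la/\langle P_\la,P_\la\rangle$. For
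$\al=1$ the $P_\la$ are the Schur functions, and
$\langle P_\la,P_\la\rangle=1$.

For variables $z=(z_1,\dots,z_N)$ put
\begin{align*}
\Pi(x,z)=\prod_{r\geq1}\prod_{j=1}^N(1-x_rz_j)^{-\al}
&=\exp\Big(\sum_{n\geq1}\frac{\al}{n}\,p_n(x)p_n(z)\Big)\\
&=\sum_\rho\al^{l(\rho)}z_\rho^{-1}p_\rho(x)p_\rho(z).
\end{align*}
Taking the scalar product in $x$ and using \eqref{E:scalar}, we get
\begin{equation}\label{E:reproduce}
\langle\Pi(x,z),f\rangle=f(z_1,\dots,z_N)\qquad(f\in\Lambda).
\end{equation}
The symbol $[z^\la]$ will denote the coefficient of
$z_1^{\la_1}\cdots z_N^{\la_N}$.

\section{Vertex operators and their leading terms}

\subsection{The space $V$ and the operator product}

We use the setting of \cite{CJ1}. Let
$V=\mathbb C[h_{-1},h_{-2},\dots]\otimes\mathbb C[\frac12\mathbb Z]$, where
the second factor has the basis $e^{nh}$, $n\in\frac12\mathbb Z$. For $n>0$
let $h_{-n}$ act by multiplication and let $h_n$ act as
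$\al^{-1}n\,\partial/\partial h_{-n}$. The linear map
$T:V\to\Lambda\otimes\mathbb C$ sends
$h_{-\rho_1}h_{-\rho_2}\cdots\otimes e^{nh}$ to $p_\rho$. The Jack vertex
operator is
$$X(z)=Y(z)A(z)B(z)=\sum_{n\in\mathbb Z}X_nz^{-n},$$
where $A(z)(v\otimes e^{nh})=z^{(2n+1)\al}\,v\otimes e^{(n+1)h}$ and
$$Y(z)=\exp\Big(\sum_{n\geq1}\frac{\al}{n}h_{-n}z^n\Big),\qquad
B(z)=\exp\Big(-\sum_{n\geq1}\frac{2\al}{n}h_nz^{-n}\Big).$$
Put
$$W_N(z)=\prod_{1\leq i<j\leq N}(z_i-z_j)^{2\al},\qquad
\Delta_N(z)=(z_1\cdots z_N)^{-(N-1)\al}\,W_N(z),$$
with $W_0=\Delta_0=1$. Then $\Delta_N$ is a symmetric Laurent polynomial,
homogeneous of degree $0$.

Since $[h_n,h_{-n}]=n/\al$, we have
$B(z)Y(w)=(1-w/z)^{2\al}Y(w)B(z)$. In the product
$X(z_1)\cdots X(z_N)e^{-Nh/2}$, move every $B(z_i)$ to the right, where it
acts as the identity. The factor $A(z_i)$ acts on $e^{(N/2-i)h}$ and gives
$z_i^{2(N-i)\al}z_i^{-(N-1)\al}$. Therefore
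\begin{equation}\label{E:product}
T\big(X(z_1)\cdots X(z_N)e^{-Nh/2}\big)=\Delta_N(z)\Pi(x,z).
\end{equation}

Let $\la=(\la_1\geq\dots\geq\la_N\geq0)$. Zero entries are retained, so the
operator $X_{-\la}=X_{-\la_1}\cdots X_{-\la_N}$ always has $N$ factors. By
\eqref{E:product},
$$u_\la:=T\big(X_{-\la}e^{-Nh/2}\big)=[z^\la]\,\Delta_N(z)\Pi(x,z)$$
is a homogeneous symmetric function of degree $|\la|$. By
\eqref{E:reproduce},
\begin{equation}\label{E:pairing}
\langle u_\la,f\rangle=[z^\la]\,\Delta_N(z)f(z_1,\dots,z_N)
\qquad(f\in\Lambda).
\end{equation}

\subsection{The leading monomial}

Expand the last product in the contraction function
$$F(z)=\Delta_N(z)\prod_{j=1}^N(1-z_j)^{-\al}$$
in nonnegative powers of the $z_j$. Then $F=\sum_{d\geq0}F_d$, where $F_d$ is
a homogeneous Laurent polynomial of degree $d$. Let $z^{(i)}$ denote the list
$z$ with $z_i$ omitted. The following lemma is proved in Section 4.

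\begin{lemma}\label{L:contraction}
For $N\geq1$ and $d\geq0$,
$$F_d(z)=(-1)^{(N-1)\al}\binom{d+N\al-1}{\al-1}
\sum_{i=1}^Nz_i^d\,\Delta_{N-1}(z^{(i)})+R_d(z),$$
where every monomial of $R_d$ has an exponent greater than $d$.
\end{lemma}

\begin{lemma}\label{L:leading}
Let $\la=(\la_1\geq\dots\geq\la_N\geq0)$ have $n_r$ entries equal to $r$, for
$r\geq0$. Then $u_\la\in\kappa_\la m_\la+U_\la$, where
\begin{equation}\label{E:kappa}
\kappa_\la=(-1)^{\al N(N-1)/2}\prod_{r\geq0}n_r!\,
\prod_{i=1}^N\binom{\la_i+(N-i+1)\al-1}{\al-1}\neq0.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $N$ that the lexicographically largest term of
$u_\la$ is $\kappa_\la x^\la$. For $N=0$ we have $u_\la=1$. For $N\geq1$ put
$x'=(x_2,x_3,\dots)$. Since $\Delta_N$ has degree $0$, the coefficient of
$x_1^d$ in $u_\la$ is
$$[z^\la]\,F_d(z)\Pi(x',z).$$
Suppose that $d\geq\la_1$, and apply Lemma \ref{L:contraction}. The series
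$\Pi(x',z)$ has no negative powers of the $z_j$, so $R_d$ contributes
nothing. For the same reason $z_i^d\Delta_{N-1}(z^{(i)})$ contributes only if
$d=\la_i=\la_1$. In that case we may set $z_i=0$ in $\Pi(x',z)$, and the
contribution is $u_{\bar\la}(x')$, where $\bar\la=(\la_2,\dots,\la_N)$. There
are $n_{\la_1}$ such indices $i$. Hence
$$u_\la=(-1)^{(N-1)\al}\,n_{\la_1}\binom{\la_1+N\al-1}{\al-1}\,
x_1^{\la_1}u_{\bar\la}(x')+\text{lower powers of }x_1.$$
The numerical factor is $\kappa_\la/\kappa_{\bar\la}$, which completes the
induction.
\end{proof}

\subsection{Jack functions of almost rectangular shapes}

The main theorem now follows. Formula \eqref{E:intro} is the case $s>0$,
$t\in\{0,1\}$, in which $N(N-1)=s(s-1+2t)$ and $t!=1$.

\begin{theorem}\label{T:main}
Let $k,s,t\geq0$ be integers with $N=s+t\geq1$, and let $\la=((k+1)^s,k^t)$.
Then
$$T\big(X_{-\la}e^{-Nh/2}\big)=c(\al)\,Q_\la(\al^{-1}),$$
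where $c(\al)\neq0$ and $c(1)=(-1)^{N(N-1)/2}s!\,t!$.
\end{theorem}

\begin{proof}
Let $\nu\prec\la$, and let $i$ be the first index with $\nu_i\neq\la_i$. Then
$\nu_i<\la_i$, so $i\leq N$ and $\nu_j\leq\nu_i\leq k\leq\la_j$ for
$i<j\leq N$. Thus $\nu_1+\dots+\nu_N<|\la|=|\nu|$. This forces $l(\nu)>N$,
and so $m_\nu(z_1,\dots,z_N)=0$. By \eqref{E:pairing} we get
$u_\la\perp U_\la$.

By Lemma \ref{L:leading} and \eqref{E:GS}, the difference
$u_\la-\kappa_\la P_\la$ lies in $U_\la$ and is orthogonal to $U_\la$. Hence
it is zero. This proves the formula, with
\begin{equation}\label{E:c}
c(\al)=\kappa_\la\langle P_\la,P_\la\rangle\neq0.
\end{equation}
For $\al=1$ the norm and all binomial coefficients in \eqref{E:kappa} are
equal to $1$, which gives $c(1)$.
\end{proof}

The next corollary is the correct form of the rationality assertion in
\cite{CJ1}.

\begin{corollary}\label{C:constant}
The constant in Theorem \ref{T:main} is
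$$c(\al)=(-1)^{\al N(N-1)/2}\,\frac{(N\al)!}{(\al!)^N}\,
\prod_{j=0}^{s-1}\frac{1+j\al}{1+(t+j)\al}.$$
\end{corollary}

\begin{proof}
Since $u_\la\perp U_\la$, we have
$c(\al)=\langle u_\la,P_\la\rangle=\langle u_\la,m_\la\rangle$. In $N$
variables $m_\la(z)=(z_1\cdots z_N)^ke_s(z)$, so \eqref{E:pairing} gives
$c(\al)=[z_1\cdots z_s]\,\Delta_N(z)e_s(z)$. This does not depend on $k$, and
we may take $k=0$ in \eqref{E:c}. Then $U_\la=0$ and
$P_\la=e_s=\sum_{|\rho|=s}\pm z_\rho^{-1}p_\rho$, so
$$\langle P_\la,P_\la\rangle=\sum_{|\rho|=s}\al^{-l(\rho)}z_\rho^{-1}
=[y^s](1-y)^{-1/\al}=\frac{1}{s!\,\al^s}\prod_{j=0}^{s-1}(1+j\al).$$
Also, by \eqref{E:kappa},
$$\kappa_\la=(-1)^{\al N(N-1)/2}\,s!\,t!
\prod_{j=1}^t\binom{j\al-1}{\al-1}\prod_{j=t+1}^N\binom{j\al}{\al-1}.$$
Multiply the two expressions, using
$$\binom{j\al-1}{\al-1}=\frac1j\binom{j\al}{\al},\qquad
\binom{j\al}{\al-1}=\frac{\al}{1+(j-1)\al}\binom{j\al}{\al},$$
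and $\prod_{j=1}^N\binom{j\al}{\al}=(N\al)!/(\al!)^N$.
\end{proof}

\begin{remark}
Replacing $e^{-Nh/2}$ by $e^{-(N-r)h/2}$, with $r\in\mathbb Z$, multiplies
\eqref{E:product} by $(z_1\cdots z_N)^{r\al}$. So for $\la$ as in Theorem
\ref{T:main} and $r\al\leq\la_N$ we also obtain the shifted formula of
\cite{CJ1},
$$T\big(X_{-\la}e^{-(N-r)h/2}\big)
=c(\al)\,Q_{(\la_1-r\al,\dots,\la_N-r\al)}(\al^{-1}).$$
\end{remark}

\begin{remark}
The operator $X(z)$ is also defined in \cite{CJ1} for half-integers $\al$,
but nothing is lost by excluding them. If $2\al$ is a positive odd integer,
then \eqref{E:product} still holds and is antisymmetric in $z$. For $N\geq3$
the sequence $\la$ has two equal entries, and for $N=2$ no integral powers of
$z_i$ occur. In both cases $u_\la=0$. For $N=1$ one has
$u_\la=Q_\la(\al^{-1})$, as for integral $\al$.
\end{remark}

\section{Analysis of $F(z)$}

\begin{proof}[Proof of Lemma \ref{L:contraction}]
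Write $W_N(z)=\sum_\gamma a_\gamma z^\gamma$, where the sum is over the
exponent vectors with $a_\gamma\neq0$. Since $W_N$ is homogeneous and is
divisible by $(z_i-z_j)^{2\al}$, each such $\gamma$ satisfies
\begin{equation}\label{E:exponents}
\gamma_1+\dots+\gamma_N=N(N-1)\al,\qquad
\gamma_i+\gamma_j\geq2\al\quad(i\neq j).
\end{equation}
Now $W_N(z_1,\dots,z_N)=W_N(1-z_1,\dots,1-z_N)$, and therefore
\begin{equation}\label{E:translate}
F(z)=\sum_\gamma a_\gamma\prod_{j=1}^N
z_j^{-(N-1)\al}(1-z_j)^{\gamma_j-\al}.
\end{equation}

Fix $\gamma$, and choose $i$ with $\gamma_i$ minimal. By
\eqref{E:exponents}, $\gamma_j\geq\al$ for every $j\neq i$. So the product of
the factors with $j\neq i$ in \eqref{E:translate} is a Laurent polynomial. It
has a single term of highest total degree, namely
$(-1)^{(N-1)\al}\prod_{j\neq i}z_j^{\gamma_j-N\al}$ when $\gamma_i=0$, and
that degree is in general
$$\sum_{j\neq i}(\gamma_j-N\al)=-\gamma_i\leq0.$$
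Hence, in any monomial of total degree $d$ coming from $\gamma$, the exponent
of $z_i$ is at least $d$. It equals $d$ only when $\gamma_i=0$ and the
highest term is taken. We put all other monomials of degree $d$ into $R_d$.

It remains to add up the terms that are left. If $\gamma_i=0$, then $i$ is
the only minimal index of $\gamma$, by \eqref{E:exponents}. So for each $i$
we must sum over all $\gamma$ with $\gamma_i=0$. The factor with $j=i$ gives
$z_i^d$ with the coefficient
$$[z_i^d]\,z_i^{-(N-1)\al}(1-z_i)^{-\al}=\binom{d+N\al-1}{\al-1}.$$
The other factors give $(-1)^{(N-1)\al}$ times
$$\sum_{\gamma:\,\gamma_i=0}a_\gamma\prod_{j\neq i}z_j^{\gamma_j-N\al}
=W_N(z)\big|_{z_i=0}\,\prod_{j\neq i}z_j^{-N\al}
=\Delta_{N-1}(z^{(i)}),$$
because $W_N(z)|_{z_i=0}=W_{N-1}(z^{(i)})\prod_{j\neq i}z_j^{2\al}$. This is
the stated formula.
\end{proof}

\begin{remark}
For integral $\al$, the two results on which the proofs in \cite{Ma,BBL}
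depend are consequences of the argument above. Note that
$\Delta_N=(-1)^{\al N(N-1)/2}\prod_{i\neq j}(1-z_i/z_j)^\al$. The case
$k=s=0$ of Corollary \ref{C:constant} is therefore Dyson's constant term
identity with equal parameters. Next let $\la\prec\mu$ have at most $N$
parts. By \eqref{E:pairing} and symmetry, the constant term of
$$\Delta_N(z)\,P_\mu(z_1,\dots,z_N)\,P_\la(z_1^{-1},\dots,z_N^{-1})$$
is a linear combination of the numbers $\langle u_\nu,P_\mu\rangle$ with
$\nu\preceq\la$ and $l(\nu)\leq N$. These vanish, since $u_\nu\in U_\mu$ by
Lemma \ref{L:leading}. This is the orthogonality of Jack polynomials on the
torus.
\end{remark}

\end{document}
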